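\documentclass[10pt]{article}
\usepackage{mathpazo}
\usepackage{latexsym}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exl}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newenvironment{proof}{\vspace{-0.1cm}\noindent\textsc{Proof:}}{$\Box$\medskip}

\begin{document}

\title{The limit value of random directed games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two players take turns moving a token on an acyclic directed graph of bounded degree. The vertices carry i.i.d.\ payoffs that both players know. Attia, Lichev, Mitsche, Saona, and Ziliotto asked whether the value of the $n$-stage game concentrates and converges on every weakly transitive graph, whatever its rate of expansion. We show that concentration around the mean always holds, and that convergence can fail. More precisely, a bounded payoff distribution yields a limit value on all weakly transitive graphs if and only if it is symmetric. The counterexample is analysed through an auxiliary game with an infimum payoff, whose value is controlled by iterating a value generating function. We also give sufficient conditions for convergence that extend the known ones.
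\end{abstract}

\noindent\textbf{Keywords:} Zero-sum game, random game, percolation game, limit value, concentration.\bigskip

\noindent\textbf{MSC2020 classification codes:} Primary: 91A25 (Dynamic games), 91A43 (Games involving graphs). Secondary: 60K35 (Percolation theory).\bigskip

\tableofcontents

\section{Introduction}
A basic question about a long zero-sum game is whether its average value settles down as the horizon grows. When the payoffs are drawn at random and revealed before play, this is a two-player version of the existence of the time constant in first-passage percolation. The usual subadditive argument runs into a difficulty. A player who cuts the game into blocks does not decide alone where the next block starts, and her opponent may steer towards a rare place where the payoffs favour him.

Garnier and Ziliotto \cite{GZ} introduced such games on $\mathbb{Z}^d$ under the name of percolation games. They proved convergence for oriented games with i.i.d.\ payoffs, and gave a counterexample with dependent payoffs. Sep\'ulveda and Ziliotto \cite{SZ} studied a non-oriented game. On regular trees, a law of large numbers goes back to Devroye and Kamoun \cite{DK}, and Angel, Ray, and Spinka \cite{ARS} have recently obtained much finer results for payoffs $\pm1$.

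The work closest to ours is Attia, Lichev, Mitsche, Saona, and Ziliotto \cite{ALMSZ}. They consider general acyclic graphs under a homogeneity assumption called weak transitivity: from any state, either player can restart the game in a bounded number of moves. They prove that the value concentrates around a constant in two cases. The first consists of the so-called $\delta$-transient games, which have subexponential expansion. The second is the regular tree. They then pose the problem of proving convergence and concentration bounds ``in any weakly transitive directed game, irrespective of the expansion speed of the underlying graph''. This paper settles that problem.

Our method resembles that of Flesch, Predtetchinski, and Suomala \cite{FPS}, who study games on Galton-Watson trees in which the payoff is the infimum of a capacity along the play. They fix a threshold, truncate the game, and follow the probability that the value lies below the threshold by iterating a scalar map, the value generating function. They also show that a player can succeed by searching a part of the tree in which the opponent has no real choice. We use their infimum payoff and their truncation lemma.\medskip

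\noindent\textsc{The model:} Nature assigns i.i.d.\ payoffs in $[0,1]$, with distribution $\mu$, to the vertices of a directed graph without directed cycles. Players I and II observe all the payoffs and then move a token in turn. Player I maximizes, and Player II minimizes, the average payoff of the first $n$ vertices visited. The value of this game is a random variable $V_n$.\medskip

\noindent\textsc{The results:} There are three groups of results.\medskip

\noindent\textsc{I. The main result:} For every distribution $\mu$ that is not symmetric about its mean, there is a weakly transitive graph, with bounded in-degrees and out-degrees, on which $V_n$ almost surely diverges (Theorem \ref{thm.main} and Corollary \ref{cor.diverge}). The discounted value diverges as well. For Bernoulli payoffs with parameter $p<1/2$, the value can be made to swing between approximately $p$ and approximately $1/2$.

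The graph has alternating epochs that favour one player and then the other, as in an example of \cite{ALMSZ} that is not weakly transitive. The task is to let the players restart the game without making it profitable to do so. To this end, each player spells out a word as play goes on. If one player restarts, the word of the \emph{other} player determines the location of the restart. After $t$ periods there are exponentially many words, enough to select a location followed by an exceptionally favourable stretch of length proportional to $t$. Rare favourable stretches also drive the counterexamples of Ziliotto \cite{Z} and of \cite{GZ}. There they are built into a dependent environment. Here the players find them in an i.i.d.\ environment and use them as threats.\medskip

\noindent\textsc{II. Concentration:} On every acyclic graph with bounded out-degrees, $V_n$ is exponentially concentrated around its mean, and $V_n-\E V_n=O(1/\log n)$ almost surely (Theorem \ref{thm.conc}). Neither transitivity nor a bound on the expansion is needed.\medskip

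\noindent\textsc{III. Games with a limit value:} A weakly transitive game has a limit value in each of three cases (Theorem \ref{thm.limit}): the payoff distribution is symmetric; the expansion satisfies a summability condition, met for instance by $\exp(n/\log^3 n)$; or the restart state has two out-neighbours with no common descendant. The last two cases contain the convergence statements of \cite{ALMSZ}. The first, combined with the main result, shows that symmetry is exactly the condition on $\mu$ under which the question of \cite{ALMSZ} has a positive answer (Theorem \ref{thm.dichotomy}).\medskip

Section \ref{secn.model} describes the model and Section \ref{secn.examples} gives two examples. Section \ref{secn.main} contains the construction and the main result, and Section \ref{secn.cor} its corollaries. Sections \ref{secn.conc} and \ref{secn.limit} prove the positive results; they do not rely on the construction. We close with open questions.

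\begin{table}
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
$G_z$, $\mu$ & the payoff of the state $z$ and its distribution & Section \ref{secn.model}\\
$S_n^i(z)$, $V_n^i(z)$ & the total and the average value, player $i$ moving first & Section \ref{secn.model}\\
$z^*$, $M$ & the restart state and the time needed to restart & Section \ref{secn.model}\\
$a_w^+$, $a_w^-$, $a_w$ & expected maximum and minimum of $w$ payoffs, and their average & \eqref{eqn.a}\\
$L$, $D$, $B$ & length of a period, number of letters, branching in an arena & \eqref{eqn.par}\\
$Y_N$, $b_N$ & the payoff of $N$ periods and its benchmark & \eqref{eqn.Yb}\\
$v_T$, $\alpha_T$ & value of the truncated game, probability that $v_T<-2$ & \eqref{eqn.vT}\\
$f$ & the value generating function & \eqref{eqn.vgf}\\\hline
\end{tabular}
\end{center}
\caption{Summary of notation}
\end{table}

\section{Random directed games}\label{secn.model}
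We follow the definitions of \cite{ALMSZ}. Let $\N=\{0,1,\dots\}$.\medskip

\noindent\textbf{The game:} Let $\Gamma$ be a countable directed graph of bounded degree, with no directed cycles and no vertex of out-degree zero. Its vertices are called \textit{states}. The \textit{payoffs} $G_z$, one for each state $z$, are independent with common distribution $\mu$ on $[0,1]$. Both players observe them all. A token is placed at a state $x_0$. The players then alternate in moving it along an edge, so that it is at $x_k$ after stage $k$.\medskip

\noindent\textbf{The value:} Let $S_n^i(z)$ be the value of the finite perfect information game with payoff $G_{x_1}+\cdots+G_{x_n}$, in which $x_0=z$, Player I is the maximizer, and player $i\in\{\I,\II\}$ moves first. Put $V_n^i(z)=S_n^i(z)/n$. We omit $i$ and $z$ when they play no role. Note that $0\le S_{n+1}-S_n\le1$. The game \textit{has a limit value} if there is a constant to which $V_n^i(z)$ converges almost surely, for all $z$ and $i$.\medskip

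\noindent\textbf{Weak transitivity:} The \textit{descendants} of $z$ are the states that can be reached from $z$, including $z$ itself. Two states are \textit{equivalent} if their descendants induce isomorphic directed graphs. The graph is \textit{weakly transitive} if there are a state $z^*$ and an integer $M$ with the following property. From any initial state, with Player I moving first, each player can ensure that the token is at a state equivalent to $z^*$ after an even number of stages not exceeding $M$.

Hence, whoever moves first, each player can ensure that within $M+1$ stages the token is at such a state with Player I to move. Let $E(z)$ be the set of states that are equivalent to $z^*$ and can be reached from $z$ within $M+1$ stages. The size of $E(z)$ is bounded uniformly in $z$, and
\begin{equation}\label{eqn.restart}
\min_{y\in E(z)}S_n^\I(y)-(M+1)\;\le\; S_n^i(z)\;\le\;\max_{y\in E(z)}S_n^\I(y)+(M+1).
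\end{equation}

\noindent\textbf{The payoff distribution:} For $w\ge1$ let $a_w^+$ and $a_w^-$ be the expected maximum and the expected minimum of $w$ independent payoffs, and let
\begin{equation}\label{eqn.a}
a_w=\tfrac12(a_w^++a_w^-).
\end{equation}
Thus $a_1$ is the mean of $\mu$. We call $\mu$ \textit{symmetric} if $G_z$ and $2a_1-G_z$ have the same distribution.\medskip

\noindent\textbf{Chains:} A \textit{chain} is a sequence of disjoint finite sets of states, called \textit{layers}, with an edge from every state of a layer to every state of the next one. The player who moves into a layer may pick any of its states, and the choice has no effect on later options.

\section{Two examples}\label{secn.examples}
\begin{exl}\label{exl.heis}\rm
Let $\Gamma$ be the directed Cayley graph of the discrete Heisenberg group with generators $x$, $y$, and their commutator $c$. It is acyclic and vertex-transitive, and it has polynomial growth. The words made of $n$ letters $x$ and $n$ letters $y$ represent $n^2+1$ group elements, and these lie on a single directed path of $c$-edges.

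The concentration bound of \cite{ALMSZ} splits the states into classes that a play visits at most once. It is useful when the states reachable within $n$ stages meet $o(n^2)$ classes. Here they meet at least of the order of $n^2$ classes, so the game is not $\delta$-transient. Theorem \ref{thm.limit}(b) shows that it has a limit value nonetheless.
\end{exl}

\begin{exl}\label{exl.chain}\rm
Let $\Gamma$ be an infinite chain that starts from a single root. Along a long run of layers of size $w$, the players alternately collect the best and the worst of $w$ payoffs, so the average payoff is close to $a_w$. If $a_w\ne a_1$ and the size of the layers switches between $1$ and $w$ at increasingly rare times, then $V_n$ diverges. This is a variant of the example in \cite{ALMSZ} that motivates weak transitivity.

One might try to make the graph weakly transitive by attaching private copies of the whole graph to every state. But then the root has two out-neighbours with no common descendant, and Theorem \ref{thm.limit}(c) shows that the oscillation disappears. The copies in a counterexample must therefore overlap.
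\end{exl}

\section{A game without a limit value}\label{secn.main}
We first build the graph. We then introduce the auxiliary game and its value generating function. The main result is stated in the last subsection.

Throughout this section, $0$ and $1$ belong to the support of $\mu$. We fix an integer $w\ge1$ and an arbitrary sequence $\theta_0,\theta_1,\dots$ in $\{1,\dots,w\}$. Put
\[
\bar a=\tfrac12(a_w^++a_1),\qquad \beta=\tfrac12(a_{w+1}^++a_1),\qquad
\delta=\tfrac12\min\{a_{w+1}^+-a_w^+,\;a_w^--a_{w+1}^-\}.
\]
Since $\mu$ is not a point mass, $\delta>0$. For every $t$ we have
\begin{equation}\label{eqn.order}
a_{\theta_t}\le\bar a<\bar a+\delta\le\beta\le1.
\end{equation}
Fix $\eps\le\delta/4$ such that $1/\eps$ is a positive integer, and let $\kappa=\min\{\mu([0,\eps]),\mu([1-\eps,1])\}>0$. Define
\begin{equation}\label{eqn.par}
K=\lceil8/\delta\rceil,\qquad \Lambda=2+4K(w+1)\log(1/\kappa),\qquad B=\lceil3\Lambda/\eps^3\rceil,\qquad D=\lceil e^{\Lambda L}\rceil.
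\end{equation}
Here $L\ge10/\eps$ is an \emph{odd} integer, to be chosen in Lemma \ref{lem.f}. Only $D$ depends on $L$. None of these parameters changes if the payoffs $G_z$ are replaced by $1-G_z$.

\subsection{The graph}
Play is divided into \textit{periods} of $L$ stages. Each period starts at a state called a \textit{junction}.\medskip

\noindent\textbf{The block of a junction:} Let $x$ be a junction, and suppose it has been assigned a \textit{depth} $t\in\N$. The player who moves at $x$ is the \textit{opener}, and the other is the \textit{responder}. Number the stages of the period from $1$ to $L$, so that the opener moves at the odd stages. The \textit{block} of $x$ is built as follows.
\begin{itemize}
\item At stage 1 the opener either \textit{announces} a letter $a\in\{1,\dots,D\}$, by moving to a state $(x,a)$, or \textit{leaves}, by moving into the opener's lane.
\item At stage 2, from $(x,a)$, the responder either announces a letter $b\in\{1,\dots,D\}$, by moving to a state $(x,a,b)$, or leaves, by moving into the responder's lane. This lane is the same for all $a$.
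\item The state $(x,a,b)$ is the root of a complete $B$-ary tree with two levels, traversed at stages 3 and 4. Each of its $B^2$ leaves is joined to all states of the first layer of its own \textit{track}. A track is a chain with one layer of size $\theta_t$ for each of the stages $5,\dots,L-1$. The tree and its tracks form an \textit{arena}. All states in the last layers of these tracks are joined to a new junction $xab$ of depth $t+1$.
\item The opener's \textit{lane} is a chain with one layer for each of the stages $1,\dots,L-1$. The responder's lane has one layer for each of the stages $2,\dots,L-1$. In a player's lane, the layers entered by that player have size $1$, and those entered by the opponent have size $w+1$. All states of the last layer are joined to a single state, the \textit{exit} of the lane, specified below.
\end{itemize}
Thus a player who leaves gives the opponent all the choices for the rest of the period.\medskip

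\noindent\textbf{The module:} Start with a junction $o$ of depth $0$. Attach its block, then the blocks of the new junctions, and so on. As $L$ is odd, the players take turns being the opener. Say that \textit{side} $0$ opens at even depths and side $1$ at odd depths. A junction of depth $t$ is then described by two words $u^0,u^1$ of length $t$, where $u^s$ lists the letters announced by side $s$.

We add further states, called \textit{posts}. Each post $z$ has a depth, and a \textit{successor} $z^+$, which is a post whose depth is larger by one.
\begin{itemize}
\item For each side $s$, each $j\in\N$, and each word $u$ of length $2^j$, there is a \textit{trunk} $\mathcal T(s,u)$. It is a sequence of new posts of depths $2^j,2^j+1,\dots$, each the successor of the one before.
\item For each such trunk and each $t$ with $2^j\le t<2^{j+1}$, there is a \textit{funnel}. It is a complete $D^{2/\eps}$-ary tree of height $\lceil\eps t\rceil$. Its root is the post of depth $t+1+\lceil\eps t\rceil$ on the trunk. Its other vertices are new posts, and the successor of each is its parent. The funnel has at least $D^{2t}$ leaves, all of depth $t+1$.
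\end{itemize}
Consider a junction $(u^0,u^1)$ of depth $t\ge1$, with $2^j\le t<2^{j+1}$. For $s\in\{0,1\}$ let $u$ be the prefix of $u^s$ of length $2^j$. The exit of the lane of side $1-s$ is a leaf of the funnel belonging to $\mathcal T(s,u)$ and $t$. There are $D^{2t}$ junctions of depth $t$, so we can and do give different lanes different leaves. Note that the trunk depends only on the word of the side that did \emph{not} leave.

The junctions, blocks, and posts just described form the \textit{module}. The exits of the two lanes of $o$ are still unspecified, and the posts have no outgoing edges yet.\medskip

\noindent\textbf{The whole graph:} Start with a sequence of posts $z^*,(z^*)^+,(z^*)^{++},\dots$. To each of these posts $z$ attach a private copy of the module: identify $o$ with $z$, and let both lanes of $o$ exit at $z^+$. Treat the posts of the new modules in the same way, and continue indefinitely. This defines $\Gamma$. Every post is thus the junction of depth $0$ of its own module.

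\begin{lemma}\label{lem.graph}
The graph $\Gamma$ is acyclic and weakly transitive, its in-degrees and out-degrees are bounded, and every state has an out-neighbour. All posts are equivalent to $z^*$.
\end{lemma}
\begin{proof}
Give the initial posts the levels $0,L,2L,\dots$. In the module of a post of level $\ell$, give the junctions and posts of depth $n$ the level $\ell+nL$, and number the states of the blocks by their stages. Every edge then raises the level by one, so $\Gamma$ is acyclic.

Out-degrees lie between $1$ and $\max\{D+1,B,w+1\}$. A state that is not a post has in-degree at most $\max\{D,B^2(w+1)\}$. The map $t\mapsto t+1+\lceil\eps t\rceil$ is injective, so a post is the root of at most one funnel. It is therefore the successor of at most $D^{2/\eps}+1$ posts. Apart from the lanes of these posts, it is the exit of at most one lane. So in-degrees are bounded.

Let $z$ be a post. Consider the posts $z,z^+,z^{++},\dots$, their modules, and everything attached recursively to the posts of those modules. No edge leads out of this subgraph. It is built from $z$ exactly as $\Gamma$ is built from $z^*$. Hence $z$ is equivalent to $z^*$.

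From any state, the token reaches a junction after some number $r<L$ of stages. By leaving at every opportunity, either player can ensure that the token is at a post after $r+L$ stages and again after $r+2L$ stages. One of these two numbers is even, because $L$ is odd. So $\Gamma$ is weakly transitive with $M=3L$.
\end{proof}

\subsection{The truncated game}
Let play start at a post $z$, with player $i$ moving first. Define
\begin{equation}\label{eqn.Yb}
Y_N=\frac1L\sum_{k=1}^{NL}G_{x_k},\qquad b_N=\sum_{t<N}(a_{\theta_t}-3\eps).
\end{equation}
We think of $b_N$ as a benchmark that Player I tries to meet at all times. By \eqref{eqn.order},
\begin{equation}\label{eqn.b}
b_N\le b_{N-m}+m\bar a\qquad\text{for }0\le m\le N.
\end{equation}
For $T\in\N\cup\{\infty\}$ let
\begin{equation}\label{eqn.vT}
v_T^i(z)=\sup_{\sigma_\I}\inf_{\sigma_\II}\;\inf_{N\in\N,\,N\le T}(Y_N-b_N),\qquad
\alpha_T=\max_{i}\PP(v_T^i(z)<-2),
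\end{equation}
where $\sigma_\I$ and $\sigma_\II$ range over the strategies of the two players. The number $\alpha_T$ does not depend on the post $z$. In the language of \cite{FPS}, the surplus $Y_N-b_N$ is the capacity. The next lemma is their truncation lemma.

\begin{lemma}\label{lem.trunc}
The supremum in \eqref{eqn.vT} is attained, and $v_T^i(z)$ decreases to $v_\infty^i(z)$ as $T\to\infty$. In particular, $v_\infty^i(z)$ is measurable and $\alpha_T$ increases to $\alpha_\infty$.
\end{lemma}
\begin{proof}
For finite $T$ the game is finite. Clearly $v_T\ge v_{T+1}\ge v_\infty$. Let $\ell=\lim_Tv_T$. Player I's strategies form a product of finite sets, hence a compact space. Those that guarantee $\ell$ up to the horizon $T$ form a non-empty closed subset, which shrinks as $T$ grows. A strategy in the intersection guarantees $\ell$ for $T=\infty$.
\end{proof}

Fix $T\in\N\cup\{\infty\}$, a post $z$, and the player who moves at $z$. This determines who moves at each descendant of $z$, so we drop the superscript $i$. Let $s$ be Player I's side in the module of $z$. The following definitions refer to that module.

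The \textit{score} of a track or a lane is a sum over its layers. A layer entered by Player I contributes its largest payoff, and a layer entered by Player II its smallest. If the token passes through the track or lane, Player I can collect at least its score.

An arena in the block of a junction of depth $t$ is \textit{fair} if Player I can ensure, by her move at stage 3 or 4, that the token enters a track with score at least $(a_{\theta_t}-\eps)L$.

A trunk $\mathcal T(s,u)$, with $u$ of length $2^j$, is \textit{rich} if two conditions hold. First, in both lanes of each of its posts of depth less than $K2^j$, all payoffs are at least $1-\eps$. Second, its post $z'$ of depth $K2^j$ satisfies $v_T(z')\ge-2$.

Player I searches for a word as follows. She takes the first word of length $1$ that has a rich trunk. Having chosen a word of length $2^{j-1}$, she takes its lexicographically first extension to length $2^j$ that has a rich trunk. Player II's letters play no part in this search. We call $z$ \textit{sound} if:
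\begin{itemize}
\item[{\rm [1]}] Player II's lane in the block of $z$ has score at least $(\beta-\eps)L$.
\item[{\rm [2]}] The search never fails, and so produces an infinite word $u^*$.
\item[{\rm [3]}] For every $n\ge1$, if Player I announces the first $n$ letters of $u^*$ and Player II announces any $n$ letters, then at most $\eps n$ of the $n$ arenas visited are not fair.
\end{itemize}

\begin{lemma}\label{lem.strategy}
Let $z_0$ be a post and let $z_{n+1}=z_n^+$. Let $U_n$ be the number of posts among $z_0,\dots,z_{n-1}$ that are not sound, and put $U=\sup_{n\in\N}(U_n-\eps n)\ge0$. Then $v_{T+1}(z_0)\ge-2-U$, where $\infty+1=\infty$.
\end{lemma}
\begin{proof}
\textsc{Step 1:} Let play start at a sound post $z$, where Player I announces the first letter of $u^*$. We show that, if Player II does not leave at $z$, then she can ensure
\begin{equation}\label{eqn.goal}
Y_N\ge b_N-2\qquad\text{for all }N\le T+1.
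\end{equation}

She announces the letters of $u^*$ in order, and in each fair arena she secures the score in the definition of fairness. If Player II has not left during the first $t$ periods, then [3] gives
\begin{equation}\label{eqn.surplus}
Y_t\ge\sum_{r<t}(a_{\theta_r}-\eps)-\eps t=b_t+\eps t.
\end{equation}

Suppose that he leaves at a junction of depth $t\ge1$, where $2^j\le t<2^{j+1}$. The token arrives at a leaf of a funnel. The trunk of this funnel belongs to the prefix of $u^*$ of length $2^j$, so it is rich. From now on Player I leaves at every opportunity, so that the token moves from each post to its successor. She does so until it reaches the post $z'$ of depth $m=K2^j$ on the trunk. The token joins the trunk at depth
\[
t'=t+1+\lceil\eps t\rceil\le2t+1<4\cdot2^j\le m.
\]

For $t\le N\le t'$ we have $Y_N\ge Y_t$ and $b_N\le b_t+(t'-t)\le b_t+2+\eps t$. So \eqref{eqn.surplus} implies \eqref{eqn.goal} in this range.

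In each period between the depths $t'$ and $m$, at least $L-2$ stages are spent in a lane of the rich trunk. Such a period adds to $Y$ at least
\[
(1-\eps)(L-2)/L\ge1-2\eps\ge\bar a+\delta/2.
\]
It adds at most $\bar a$ to the benchmark, so \eqref{eqn.goal} persists up to $N=m$. Moreover, since $t'\le4m/K\le m\delta/2$,
\[
Y_m\ge(1-2\eps)m-t'\ge m\bar a.
\]

At $z'$ she switches to a strategy that attains $v_T(z')\ge-2$. For $m<N\le T+1$ we have $N-m\le T$. Hence $Y_N\ge m\bar a+b_{N-m}-2\ge b_N-2$ by \eqref{eqn.b}.\smallskip

\noindent\textsc{Step 2:} Let play start at $z_0$. At a post $z_n$ that is not sound, Player I leaves. At a sound post she follows Step 1. If Player II leaves there, she collects the score of his lane, and the token proceeds to $z_{n+1}$. Whenever the token is at $z_n$, condition [1] gives
\[
Y_n\ge(\beta-\eps)n-U_n\ge(\beta-2\eps)n-U\ge n\bar a-U\ge b_n-U.
\]
If neither player leaves at $z_n$, then $z_n$ is sound. Step 1 and \eqref{eqn.b} then give, for $n<N\le T+1$,
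\[
Y_N\ge n\bar a-U+b_{N-n}-2\ge b_N-2-U.
\]
This proves the lemma.
\end{proof}

\subsection{The value generating function}
Let $q=e^{-\eps^2L/2}$, and let $\psi(y)=\min\{1,\sum_{n\ge1}y^n\}$ for $y\in[0,\infty]$. For $x\in[0,1]$ define
\begin{equation}\label{eqn.vgf}
\eta(x)=q+\sum_{j\in\N}\exp\big(-(1-x)e^{2^jL}\big)+\psi\big(2D(Bq)^{B\eps}\big),\qquad
f(x)=\psi\big(2\eta(x)^\eps\big).
\end{equation}
The three terms of $\eta$ correspond to the three conditions for soundness. Following \cite{FPS}, we call $f$ the \textit{value generating function}. In their setting it gives an exact recursion. In ours it gives an upper bound.

\begin{lemma}\label{lem.f}
The functions $\eta$ and $f$ are non-decreasing. If $L$ is large enough, then $2\eta(1/2)^\eps\le1/3$, and hence $f(1/2)\le1/2$.
\end{lemma}
\begin{proof}
Monotonicity is clear. The first two terms of $\eta(1/2)$ vanish as $L\to\infty$. For the third, $B\eps^3\ge3\Lambda$ gives
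\[
2D(Bq)^{B\eps}\le4B^{B\eps}e^{\Lambda L}e^{-3\Lambda L/2}.
\]
This tends to $0$, because $B$ does not depend on $L$.
\end{proof}

We fix such an $L$ from now on. The next lemma is a union bound that will be used twice.

\begin{lemma}\label{lem.count}
Consider at most $J^n$ lists, where $J\ge1$. Suppose that each list consists of $n$ independent events of probability at most $p$. The probability that more than $\eps n$ events occur in some list is at most $(2Jp^\eps)^n$.
\end{lemma}
\begin{proof}
We may assume $p\le1$. A list has at most $2^n$ sublists of length greater than $\eps n$. All events of such a sublist occur with probability at most $p^{\eps n}$.
\end{proof}

\begin{lemma}\label{lem.sound}
Let $T\in\N\cup\{\infty\}$. Whoever moves at a post $z$, the probability that $z$ is not sound is at most $\eta(\alpha_T)$.
\end{lemma}
\begin{proof}
A score is a sum of at most $L$ independent random variables with values in $[0,1]$. The expected score of Player II's lane is at least $(L-3)\beta$. That of a track at depth $t$ is $(L-5)a_{\theta_t}$, as each player enters half of its layers. Since $5\le\eps L/2$, Hoeffding's inequality shows that these scores fall below $(\beta-\eps)L$ and $(a_{\theta_t}-\eps)L$, respectively, with probability at most $q$.

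\textsc{Condition [1]}: We have just seen that it fails with probability at most $q$.

\textsc{Condition [2]}: Richness of a trunk depends only on the payoffs at descendants of its posts. Different trunks of the module have no common descendant, so they are rich independently. Consider a word of length $2^j$. The first requirement for richness concerns at most $2(w+1)LK2^j$ states. None of them is a descendant of the post $z'$ in the second requirement. So the trunk is rich with probability at least
\[
p_j=(1-\alpha_T)\,\kappa^{2(w+1)LK2^j}.
\]
At step $j$ the search has at least $D^{2^j/2}$ candidates, none of which was examined earlier. By \eqref{eqn.par},
\[
p_jD^{2^j/2}\ge(1-\alpha_T)e^{2^jL}.
\]
Hence the search fails at step $j$ with probability at most $\exp(-(1-\alpha_T)e^{2^jL})$.

\textsc{Condition [3]}: Arrange the tracks of an arena in $B$ rows, according to the move at stage 3. Call a track poor if its score is below $(a_{\theta_t}-\eps)L$. If Player I moves at stage 3, the arena is unfair only if every row contains a poor track. This has probability at most $(Bq)^B$. If she moves at stage 4, it is unfair only if some row consists of poor tracks. This has probability at most $Bq^B\le(Bq)^B$.

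The arenas of the module are disjoint from each other and from the descendants of its trunks. Condition on the payoffs at those descendants, and suppose that [2] holds. This fixes $u^*$. The $D^n$ words of Player II of length $n$ then give $D^n$ lists of $n$ independent arenas. By Lemma \ref{lem.count}, summed over $n$, condition [3] fails with conditional probability at most $\psi(2D(Bq)^{B\eps})$.
\end{proof}

\begin{lemma}\label{lem.finite}
We have $\alpha_{T+1}\le f(\alpha_T)$ for $T\in\N$, and $\alpha_\infty\le1/2$. Almost surely, $v_\infty^i(z)>-\infty$ for every post $z$ and both players $i$.
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{lem.strategy}. Whether $z_n$ is sound depends only on payoffs within its module and the modules attached recursively to the posts of that module. These sets of states are disjoint for different $n$. So the posts $z_0,z_1,\dots$ are sound independently. Lemmas \ref{lem.count} and \ref{lem.sound} give
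\begin{equation}\label{eqn.Un}
\PP(U_n>\eps n)\le\big(2\eta(\alpha_T)^\eps\big)^n.
\end{equation}
Summing over $n\ge1$ we obtain $\PP(U>0)\le f(\alpha_T)$, whoever moves first. Lemma \ref{lem.strategy} now yields $\alpha_{T+1}\le f(\alpha_T)$.

We have $\alpha_0=0$, and $f$ maps $[0,1/2]$ into itself. So $\alpha_T\le1/2$ for all $T\in\N$, and $\alpha_\infty\le1/2$ by Lemma \ref{lem.trunc}.

Finally take $T=\infty$. The right-hand side of \eqref{eqn.Un} is then at most $3^{-n}$. By the Borel-Cantelli lemma $U$ is almost surely finite, and so $v_\infty(z_0)\ge-2-U>-\infty$. There are only countably many posts.
\end{proof}

\subsection{The main result}
\begin{thm}\label{thm.main}
Suppose that $0$ and $1$ belong to the support of $\mu$. Let $\theta_0,\theta_1,\dots$ be a bounded sequence of positive integers, and let $\eps_0>0$. Then there are an integer $L$ and a weakly transitive graph, with bounded in-degrees and out-degrees, that have the following property. Put
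\[
A_n=\sum_{k=0}^{n-1}a_{\theta_{\lfloor k/L\rfloor}}.
\]
Almost surely, for every initial state and either first mover, there is a finite $C$ such that:
\begin{itemize}
\item[(i)] Player I has a strategy that guarantees $\sum_{k=1}^nG_{x_k}\ge A_n-\eps_0n-C$ for all $n$ simultaneously.
\item[(ii)] Player II has a strategy that guarantees $\sum_{k=1}^nG_{x_k}\le A_n+\eps_0n+C$ for all $n$ simultaneously.
\end{itemize}
In particular, $\limsup_n|V_n-A_n/n|\le\eps_0$ almost surely.
\end{thm}
\begin{proof}
Carry out the construction with $3\eps\le\eps_0$. The graph has the required properties by Lemma \ref{lem.graph}. Note that $Lb_N=A_{NL}-3\eps NL$. If the initial state is a post, Lemmas \ref{lem.trunc} and \ref{lem.finite} give (i) for all multiples $n$ of $L$, and hence for all $n$ after increasing $C$ by $L$. From any other state, Player I first forces the token to one of finitely many posts. This takes at most $2L$ stages and only affects $C$.

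For (ii), replace each payoff $G_z$ by $1-G_z$ and exchange the names of the players. The graph is defined without reference to those names, and its parameters do not change. Each $a_\theta$ becomes $1-a_\theta$. Statement (i) for the new game is statement (ii) for the original one.
\end{proof}

\section{Corollaries}\label{secn.cor}
To make the value oscillate we need two different rates $a_w$. The next lemma rests on the classical fact that the expected maxima determine a distribution.

\begin{lemma}\label{lem.sym}
If $a_w=a_1$ for all $w\ge1$, then $\mu$ is symmetric.
\end{lemma}
\begin{proof}
Let $Q$ be the quantile function of $\mu$. Then $a_w^+=\int_0^1Q(u)wu^{w-1}du$ and $a_w^-=\int_0^1Q(1-u)wu^{w-1}du$. The hypothesis says that the bounded function $Q(u)+Q(1-u)-2a_1$ is orthogonal to all polynomials on $[0,1]$. It therefore vanishes almost everywhere, which means that $\mu$ is symmetric.
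\end{proof}

Let $W_\lambda$ denote the value of the game with the discounted payoff $\sum_{k\ge1}\lambda(1-\lambda)^{k-1}G_{x_k}$.

\begin{cor}\label{cor.diverge}
Suppose that $\mu$ is not symmetric. Then there are constants $c_0<c_1$ and a weakly transitive graph, with bounded in-degrees and out-degrees, such that almost surely, for every initial state,
\[
\liminf_{n\to\infty}V_n\le c_0<c_1\le\limsup_{n\to\infty}V_n.
\]
The same inequalities hold for $W_\lambda$ as $\lambda\downarrow0$.
\end{cor}
\begin{proof}
After an increasing affine change of the payoffs, the extreme points of the support are $0$ and $1$. By Lemma \ref{lem.sym} there is a $w$ with $a_w\ne a_1$. Let $\theta_0=1$. For $r!\le t<(r+1)!$, where $r\ge1$, let $\theta_t=1$ if $r$ is odd and $\theta_t=w$ if $r$ is even. Apply Theorem \ref{thm.main} with $\eps_0<|a_w-a_1|/2$, and put
\[
c_0=\min\{a_1,a_w\}+\eps_0,\qquad c_1=\max\{a_1,a_w\}-\eps_0.
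\]
For $n=L(r+1)!$, the ratio $A_n/n$ tends to $a_1$ along odd $r$ and to $a_w$ along even $r$. This proves the first claim.

The discounted payoff equals $\lambda^2\sum_{n\ge1}(1-\lambda)^{n-1}\sum_{k\le n}G_{x_k}$. By Theorem \ref{thm.main}, $W_\lambda$ is therefore within $\eps_0+\lambda C$ of the discounted average of the increments of $A_n$. Take $1/\lambda=L\,r!\sqrt r$. The stages between $Lr!$ and $L(r+1)!$ then carry a total weight that tends to $1$, and the second claim follows.
\end{proof}

\begin{exl}\rm
Let the payoffs be Bernoulli with parameter $0<p<1/2$. Then $a_1=p$, and $a_w\to1/2$ as $w\to\infty$. So we can take $c_0$ arbitrarily close to $p$, and $c_1$ arbitrarily close to $1/2$. The level $1/2$ cannot be exceeded on any weakly transitive graph. To see this, couple the payoffs with larger Bernoulli payoffs of parameter $1/2$ and apply Theorem \ref{thm.limit}(a) below.
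\end{exl}

\section{Concentration}\label{secn.conc}
In this section the graph need not be weakly transitive. We only use that it is acyclic and that its out-degrees are at most $\Delta$.

We replace the payoffs by Lipschitz functions of Gaussian variables. The value then concentrates without any partition of the states. The cost of the replacement is controlled by a union bound over paths, as is usual when proving continuity of a time constant in the underlying distribution.

Write $G_z=\varphi(\xi_z)$, where the $\xi_z$ are independent standard normal variables and $\varphi:\mathbb R\to[0,1]$ is non-decreasing. For $h\in(0,1)$ define the \textit{smoothed payoffs}
\[
\tilde G_z=\frac1h\int_{\xi_z}^{\xi_z+h}\varphi(y)\,dy.
\]
They are i.i.d.\ with values in $[0,1]$. Let $\tilde S_n$ be the corresponding total value, and put
\[
\rho(h)=\frac{\log(2\Delta)}{\log(1/h)}.
\]

\begin{lemma}\label{lem.smooth}
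For every initial state, either first mover, and all $n\ge1$ and $x>0$:
\begin{itemize}
\item[(i)] $\PP(|\tilde S_n-\E\tilde S_n|\ge x)\le2\exp(-h^2x^2/2n)$.
\item[(ii)] $\tilde S_n\ge S_n$, \ $\PP(\tilde S_n-S_n\ge x)\le(2\Delta)^nh^x$, \ and \ $\E(\tilde S_n-S_n)\le\rho(h)n$.
\end{itemize}
\end{lemma}
\begin{proof}
\textsc{Claim (i)}: Each $\tilde G_z$ is a $(1/h)$-Lipschitz function of $\xi_z$. A play visits $n$ distinct states, because the graph is acyclic. So its total payoff is $(\sqrt n/h)$-Lipschitz, for the Euclidean norm, in the finitely many relevant variables $\xi_z$. Maxima and minima preserve this constant, so the same holds for $\tilde S_n$.

The Gaussian concentration inequality \cite[Theorem 5.6]{BLM} states that an $\ell$-Lipschitz function of a standard normal vector exceeds its mean by at least $x$ with probability at most $\exp(-x^2/2\ell^2)$. Apply it to $\tilde S_n$ and to $-\tilde S_n$.

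\textsc{Claim (ii)}: Let $H_z=\tilde G_z-G_z\in[0,1]$. The laws of $\xi_z+h$ and $\xi_z$ are within $h$ in total variation, so
\[
\E H_z\le\E[\varphi(\xi_z+h)-\varphi(\xi_z)]\le h.
\]
By convexity, $\E h^{-H_z}\le1+h^{-1}\E H_z\le2$. The difference $\tilde S_n-S_n$ is non-negative, and it is at most the largest sum of the $H_z$ along a play of $n$ stages. There are at most $\Delta^n$ plays. Hence $\E h^{-(\tilde S_n-S_n)}\le(2\Delta)^n$. The inequalities of Markov and Jensen give the two bounds.
\end{proof}

\begin{thm}\label{thm.conc}
Let the graph be acyclic with out-degrees at most $\Delta$, and let $\mu$ be arbitrary. For every initial state, either first mover, $n\ge1$, and $t\in(0,1]$,
\[
\PP(|V_n-\E V_n|>t)\le3\exp\Big(-\tfrac18\,t^2(2e\Delta)^{-4/t}\,n\Big).
\]
In particular, $V_n-\E V_n=O(1/\log n)$ almost surely.
\end{thm}
\begin{proof}
Take $h=(2e\Delta)^{-2/t}$. By Lemma \ref{lem.smooth}(ii), the non-negative variable $\tilde S_n-S_n$ has mean at most $tn/2$, and it exceeds $tn/2$ with probability at most $e^{-n}$. Outside that event, $|S_n-\E S_n|>tn$ implies $|\tilde S_n-\E\tilde S_n|>tn/2$. By Lemma \ref{lem.smooth}(i), the probability in the theorem is at most $e^{-n}+2\exp(-h^2t^2n/8)$. This gives the stated bound.

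For $t=8\log(2e\Delta)/\log n$ the bound equals $3\exp(-t^2\sqrt n/8)$, which is summable in $n$.
\end{proof}

\section{Games with a limit value}\label{secn.limit}
Let $R_n$ be the set of states that can be reached from $z^*$ within $n$ stages.

\begin{thm}\label{thm.limit}
A weakly transitive game has a limit value under each of the following conditions.
\begin{itemize}
\item[(a)] The distribution $\mu$ is symmetric. In this case the limit is the mean of $\mu$.
\item[(b)] $\sum_{n\ge1}n^{-3/2}\sqrt{\log|R_n|}<\infty$.
\item[(c)] The state $z^*$ has two out-neighbours with no common descendant.
\end{itemize}
\end{thm}

A $\delta$-transient game in the sense of \cite{ALMSZ} has $\log|R_n|=O(n^{1-2\delta})$, so it satisfies (b). Condition (c) covers the regular trees, and also their Cartesian products with vertex-transitive acyclic graphs.

As in \cite{ALMSZ}, we use the following theorem of de Bruijn and Erd\H{o}s \cite[Theorem 23]{BE}. Let $\phi$ be positive and increasing, with $\sum_n\phi(n)/n^2<\infty$. If a real sequence satisfies $s_{m+n}\ge s_m+s_n-\phi(m+n)$ whenever $n/2\le m\le2n$, then $s_n/n$ has a limit in $(-\infty,\infty]$.\medskip

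\begin{proof}
Let $s_n=\E S_n^\I(z^*)$. Fix $h\in(0,1)$ and let $\tilde s_n=\E\tilde S_n^\I(z^*)$. We write $C$ for constants that depend only on $h$ and the graph. Let $J$ bound the sizes of the sets $E(z)$.

For $y\in E(z)$ the variable $\tilde S_n^\I(y)$ has mean $\tilde s_n$. By \eqref{eqn.restart} and Lemma \ref{lem.smooth}(i),
\begin{equation}\label{eqn.means}
|\E\tilde S_n^i(z)-\tilde s_n|\le C\sqrt n\qquad\text{for all $z$ and $i$}.
\end{equation}
Lemma \ref{lem.smooth}(ii) then gives $|\E S_n^i(z)-s_n|\le C\sqrt n+\rho(h)n$. As $\rho(h)\to0$ when $h\downarrow0$, we obtain
\begin{equation}\label{eqn.same}
\E S_n^i(z)=s_n+o(n).
\end{equation}
In view of Theorem \ref{thm.conc}, it remains to show that $s_n/n$ converges.\smallskip

\noindent\textsc{Case (a):} Replacing each payoff $G_z$ by $2a_1-G_z$ exchanges the roles of the players. Hence $\E S_n^\II(z^*)=2a_1n-s_n$. Together with \eqref{eqn.same}, this gives $s_n/n\to a_1$.\smallskip

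For the other two cases it suffices to prove that $\tilde s_n/n$ converges for each $h$, since $0\le\tilde s_n-s_n\le\rho(h)n$. Let $X_n$ be the minimum of $\tilde S_n^i(z)$ over $z\in R_{2n}$ and $i\in\{\I,\II\}$. Player I can play optimally for $m$ stages, and then optimally for $n$ further stages. Thus
\[
\tilde s_{m+n}\ge\tilde s_m+\E X_n\qquad\text{for }m\le2n.
\]
So it is enough to show that $\E X_n\ge\tilde s_n-\phi(n)$, for a function $\phi$ as in the theorem of de Bruijn and Erd\H{o}s.\smallskip

\noindent\textsc{Case (b):} Apply Lemma \ref{lem.smooth}(i) and \eqref{eqn.means} to the $2|R_{2n}|$ variables that define $X_n$. A union bound, integrated over the deviation, gives the desired inequality with
\[
\phi(n)=C\sqrt{n\log(2|R_{2n}|)}.
\]
Condition (b) implies that $\sum_n\phi(n)/n^2<\infty$.\smallskip

\noindent\textsc{Case (c):} Every state $y$ equivalent to $z^*$ has two out-neighbours $y_1$ and $y_2$ with no common descendant. The variables $\tilde S_n^\II(y_1)$ and $\tilde S_n^\II(y_2)$ are independent. Player I can move from $y$ to either state, so \eqref{eqn.restart} gives
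\[
\tilde S_n^i(z)\ge\min_{y\in E(z)}\max\{\tilde S_n^\II(y_1),\tilde S_n^\II(y_2)\}-(M+2).
\]
For a threshold $\ell$ let
\[
\pi_j=\sup_{z,i}\PP\big(\tilde S_n^i(z)<\ell-j(M+2)\big).
\]
Then $\pi_{j+1}\le J\pi_j^2$. Here the map $x\mapsto Jx^2$ plays the part of the value generating function.

By Lemma \ref{lem.smooth}(i) and \eqref{eqn.means}, we have $J\pi_0\le1/e$ for $\ell=\tilde s_n-C\sqrt n$, if $C$ is large enough. It follows that $\pi_j\le\exp(-2^j)$. Take $j=\lceil2\log_2n\rceil$. Since $X_n\ge0$ and $\ell\le n$,
\[
\E X_n\ge\ell-j(M+2)-2n|R_{2n}|e^{-n^2}.
\]
As $|R_{2n}|$ grows at most exponentially, we may take $\phi(n)=C\sqrt n$.
\end{proof}

Corollary \ref{cor.diverge} and Theorem \ref{thm.limit}(a) combine into the following characterization.

\begin{thm}\label{thm.dichotomy}
Let $\mu$ be a probability distribution on $[0,1]$. Every weakly transitive directed game with payoff distribution $\mu$ has a limit value if and only if $\mu$ is symmetric.
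\end{thm}

\section{Discussion and open questions}
\subsection{On vertex-transitive graphs}
In our counterexample the junctions keep track of the time since the last restart, so there are infinitely many equivalence classes of states. Weak transitivity allows this, but vertex-transitivity does not. We do not know whether every game on a vertex-transitive graph has a limit value. By Theorem \ref{thm.limit}, a counterexample would need asymmetric payoffs and fast expansion, and any two out-neighbours of a state would need a common descendant.

\subsection{On the critical rate of expansion}
Theorem \ref{thm.limit}(b) gives convergence when $\log|R_n|=O(n/\log^\gamma n)$ for some $\gamma>2$. The graph of Section \ref{secn.main} expands exponentially, and the construction depends on this: a threat of size $t$ is an event of probability $e^{-\Theta(t)}$, so a player needs exponentially many words to find one. Whether every weakly transitive game of subexponential expansion has a limit value remains open.

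\subsection{On the rate of concentration}
If $\varphi$ is Lipschitz, as it is for uniform payoffs, no smoothing is needed. The proof of Lemma \ref{lem.smooth}(i) then bounds the fluctuations of $V_n$ by $O(n^{-1/2})$ on every acyclic graph. For Bernoulli payoffs, Theorem \ref{thm.conc} only gives $O(1/\log n)$. It would be interesting to know whether some graph attains this slow rate.

\end{document}
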